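\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\aff}{\textup{(aff)}}

\title{Diophantine sets and smooth projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
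Poonen proved that, over a number field, the rational points of any quasi-projective variety are the image of those of a smooth projective variety. We characterize the fields over which all diophantine sets are images of projective varieties, and the infinite perfect fields over which these varieties can be taken smooth and geometrically integral. We then prove the smooth statement for all infinite finitely generated fields of characteristic not two, for function fields over non-dyadic non-archimedean local fields, and for real function fields. In positive characteristic no resolution of singularities is needed.
\end{abstract}
\maketitle

\section{Introduction}

\noindent
A set of rational points of a variety $X$ over a field $K$ is \emph{diophantine} if it is the image of $V(K)$ under a morphism of $K$-varieties $V\to X$. Here, and throughout, a variety is a separated scheme of finite type. One may always take $V$ to be smooth and affine. Whether one may take it to be smooth and \emph{projective} is a question about the arithmetic of $K$, and this is so already for the set $\Aff^1(K)\subseteq\PP^1(K)$. Over a local field, for instance, the image of a projective variety is compact, so the answer is negative.

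For number fields the answer is positive, by a theorem of Poonen \cite[Theorem 1.3]{Poonen}: if $U$ is an open subvariety of a projective variety $X$, then $U(K)$ is the image of the rational points of a smooth projective variety mapping to $X$. He deduced that Hilbert's tenth problem over $K$ is equivalent to its restriction to smooth projective geometrically integral varieties \cite[Theorem 1.1]{Poonen}. For $\mathbb{Q}$ this equivalence also follows from earlier work of R.~Robinson, see \cite[Remark 1.2(c)]{Poonen}. Poonen's proof constructs a family of Ch\^atelet surfaces in which exactly one rational fibre has no rational point. It rests on the Hasse principle of Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer for such surfaces, on Faltings' theorem, and on resolution of singularities.

That work leaves open over which other fields the same is true. Poonen shows that it is false over every function field over $\mathbb{C}$ \cite[Proposition 6.3]{Poonen}. For global function fields of odd characteristic he obtains his results only conditionally, assuming both resolution of singularities and a function field version of the theorem on Ch\^atelet surfaces \cite[\S10]{Poonen}. We are not aware of published results for finitely generated fields beyond global fields, or for function fields over $\RR$ or $\mathbb{Q}_p$.

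Our first result answers the question for arbitrary fields. It is phrased in terms of a notion of Anscombe and Fehm \cite{AF17}, which we always use with parameters from $K$. The field $K$ has \emph{embedded residue} if there are elementary extensions $K_1,K_2$ of $K$ and a nontrivial valuation $w$ on $K_1$, trivial on $K$, whose residue field $K_1w$ embeds over $K$ into $K_2$. Recall also that $K$ is \emph{large} if the $K$-points of every smooth integral $K$-variety are dense as soon as there is one; it suffices to check this on curves \cite{Pop96}. The following is proven in Section~\ref{proof:1}.

\begin{theorem}\label{thm:criterion}
For a field $K$ the following are equivalent:
\begin{enumerate}[$(a)$]
\item $\Aff^1(K)$ is the image of $Z(K)$ under a morphism of projective $K$-varieties $Z\to\PP^1$.
\item Every diophantine set of $K$-points of a projective $K$-variety $X$ is the image of $Z(K)$ under a morphism of projective $K$-varieties $Z\to X$.
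\item $K$ does not have embedded residue.
\end{enumerate}
If $K$ is infinite and perfect, then also the following are equivalent:
\begin{enumerate}[$(a)$]
\setcounter{enumi}{3}
\item For every smooth projective geometrically integral $K$-variety $X$ and every diophantine $S\subseteq X(K)$ there are a smooth projective geometrically integral $K$-variety $Y$ and a morphism $Y\to X$ mapping $Y(K)$ onto $S$.
\item $K$ is not large and does not have embedded residue.
\end{enumerate}
\end{theorem}

Our main result concerns the fields of arithmetic interest, including imperfect ones (proven in Section~\ref{proof:2}).

\begin{theorem}\label{thm:main}
Let $K$ be one of the following:
\begin{enumerate}[{\rm(I)}]
\item an infinite finitely generated field of characteristic different from $2$;
\item a finitely generated transcendental extension of a non-archimedean local field of odd residue characteristic;
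\item a formally real finitely generated transcendental extension of $\RR$.
\end{enumerate}
Let $X$ be a projective $K$-variety and let $S\subseteq X(K)$ be diophantine.
\begin{enumerate}[$(a)$]
\item If $X$ is smooth and geometrically integral, then there are a smooth projective geometrically integral $K$-variety $Y$ and a morphism $Y\to X$ that maps $Y(K)$ onto $S$, and whose fibres over all points of $X(K)$ are smooth and geometrically integral.
\item If $K$ has characteristic zero and $X$ is arbitrary, then there are a smooth projective $K$-variety $Y$ and a morphism $Y\to X$ that maps $Y(K)$ onto $S$.
\end{enumerate}
\end{theorem}

Thus over each of these fields there is a family of smooth projective varieties, parametrized by $\PP^1(K)$, in which exactly one member has no rational point. We also obtain Poonen's reduction of Hilbert's tenth problem, free of both assumptions in \cite[\S10]{Poonen} (proven in Section~\ref{proof:3}).

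\begin{theorem}\label{thm:H10}
Let $K$ be as in Theorem~\ref{thm:main} and let $K_0$ be any sufficiently large finitely generated subfield of $K$. The following problems are many-one equivalent:
\begin{enumerate}[$(a)$]
\item Decide whether a given $K_0$-variety has a $K$-point.
\item Decide whether a given smooth projective geometrically integral $K_0$-variety has a $K$-point.
\end{enumerate}
In particular, if $K$ is not a number field, then $(b)$ is undecidable.
\end{theorem}

For number fields the undecidability of $(a)$ has recently been announced in \cite{BB}, and the equivalence is Poonen's.

We treat projectivity and smoothness separately. Section~\ref{sec:projective} deals with projectivity over an arbitrary field. In Section~\ref{sec:smooth} we show that a projective variety can be replaced by a smooth one with the same image on rational points, by spreading out its equations over a variety with finitely many rational points. The use of such a base to control rational points goes back to \cite{Poonen10}. In Section~\ref{sec:fields} we verify condition $(a)$ of Theorem~\ref{thm:criterion} for the fields above. There we use a Pfister form which is locally anisotropic only at a set of valuations on which every nonzero function is bounded. Defining sets of integral elements by quadratic forms and local--global principles is a well-established method, see in particular \cite{PoonenAE,Pop17,Dittmann,BDD}.

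\section{Projective definitions}\label{sec:projective}

\noindent
In this section $K$ is an arbitrary field. We write a point $x$ of $\PP^1$ as $(x_0:x_1)$ with $x=x_1/x_0$, and view $K^n$ as a subset of $(\PP^1)^n(K)$.

\subsection{Projectively diophantine sets}

\begin{definition}
Let $X$ be a projective $K$-variety. A set $S\subseteq X(K)$ is \emph{projectively diophantine} if it is the image of $Z(K)$ under a morphism of projective $K$-varieties $Z\to X$. We consider the following property of $K$:
\begin{enumerate}
\item[{\bf(aff)}] The subset $K$ of $\PP^1(K)$ is projectively diophantine.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:closure}
Passing to the graph, a projectively diophantine set is the projection of $W(K)$ for a closed subscheme $W\subseteq X\times\PP^m$. Disjoint unions, products and fibre products show that these sets are closed under finite unions, finite intersections and products, and under images and preimages along morphisms of projective varieties. Moreover, if $S\subseteq K^n$ is projectively diophantine and $f$ is a polynomial, then so is $\{s\in S: f(s)=0\}$: intersect with the zero set of the multihomogenization of $f$.
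\end{remark}

\begin{lemma}\label{lem:all}
If $K$ satisfies \aff, then every diophantine set of $K$-points of a projective $K$-variety $X$ is projectively diophantine.
\end{lemma}

\begin{proof}
By taking finite unions it suffices to treat the image of $V(K)$ under a morphism $V\to X$ with $V$ closed in $\Aff^n$. The graph of this morphism is closed in $\Aff^n\times X$; let $W$ be its closure in $(\PP^1)^n\times X$. The set in question is the projection to $X(K)$ of $W(K)\cap(K^n\times X(K))$.
\end{proof}

The next two lemmas are our tools for verifying \aff.

\begin{lemma}\label{lem:quadric}
Let $S\subseteq K^n$ be projectively diophantine, let $c\in K^\times$, and let $\psi_s(z_1,\dots,z_m)$ be a quadratic form whose coefficients are polynomials in $s$. If $\psi_s$ is anisotropic over $K$ for every $s\in S$, then
\[
\{(s,z_1): s\in S,\ z\in K^m,\ \psi_s(z)=c\}\subseteq K^{n+1}
\]
is projectively diophantine.
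\end{lemma}

\begin{proof}
In $(\PP^1)^n\times\PP^1\times\PP^m$, with coordinates $s$, $u$ and $(z_0:\dots:z_m)$, consider the subscheme given by $u_0z_1=u_1z_0$ and the multihomogenization of $\psi_s(z_1,\dots,z_m)=cz_0^2$. At a $K$-point with $s\in S$ we have $z_0\neq0$ by anisotropy, and so $u=z_1/z_0\in K$.
\end{proof}

\begin{lemma}\label{lem:ratio}
Let $T\subseteq(\PP^1(K)\setminus\{0\})\times K$ be projectively diophantine. Suppose that for every $\xi\in K$ there is $d\in K^\times$ with $(d,d\xi)\in T$. Then $K$ satisfies \aff.
\end{lemma}

\begin{proof}
The set of $\xi\in\PP^1(K)$ for which there is $(d,u)\in T$ with $u_1d_0\xi_0=u_0d_1\xi_1$ is projectively diophantine and contains $K$. It does not contain $\infty$, because $u_0\neq0$ and $d_1\neq0$ on $T$.
\end{proof}

\subsection{Places}

Projective varieties have points over residue fields whenever they have points over valued fields. We show that this is the only obstruction to \aff.

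\begin{proposition}\label{prop:places}
The field $K$ satisfies \aff\ if and only if it does not have embedded residue.
\end{proposition}

\begin{proof}
Suppose that $Z\to\PP^1$ witnesses \aff\ and that $K_1,K_2,w$ witness embedded residue. Take $x\in K_1$ with $w(x)<0$. Since $K\preceq K_1$, some point of $Z(K_1)$ lies over $x$. By the valuative criterion of properness it specializes to a point of $Z(K_1w)\subseteq Z(K_2)$ over $\infty$. Since $K\preceq K_2$, some point of $Z(K)$ lies over $\infty$, a contradiction.

Now suppose that \aff\ fails. The projectively diophantine subsets of $\PP^1(K)$ that omit $\infty$ are closed under finite unions, and none of them is all of $K$. By compactness there are $K_1\succeq K$ and $x\in K_1$ that satisfies none of the formulas defining these sets.

For $a\in K_1^n$ let $Z_a\subseteq(\PP^1)^{n+1}$ be the Zariski closure over $K$ of the point $(x,a)$. The projection of $Z_a(K)$ to the first factor is projectively diophantine, and $x$ satisfies the formula defining it. Hence this projection contains $\infty$. By compactness again, there are $K_2\succeq K$ and a map $\varphi\colon K_1\to\PP^1(K_2)$ such that
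\[
(\infty,\varphi(a_1),\dots,\varphi(a_n))\in Z_a(K_2)\quad\text{for all $n$ and all }a\in K_1^n.
\]
So $\varphi(x)=\infty$, the map $\varphi$ is the identity on $K$, and $\varphi$ preserves all multihomogeneous equations over $K$. Applied to the triples $(a,b,a+b)$ and $(a,b,ab)$, this shows that $\OO=\varphi^{-1}(K_2)$ is a subring of $K_1$ on which $\varphi$ is a homomorphism. Applied to the pairs $(a,a^{-1})$, it shows that $\varphi(a^{-1})=\varphi(a)^{-1}$ in $\PP^1(K_2)$. Therefore $\OO$ is a valuation ring of $K_1$ whose maximal ideal is the kernel of $\varphi|_\OO$. It contains $K$ but not $x$, so $K$ has embedded residue.
\end{proof}

\begin{remark}
This is an instance of the principle that a preservation property yields definability in a fragment closed under conjunction and disjunction. See the separation lemma \cite[Lemma 3.1.3]{PD}, and \cite{AF23} for its use with fragments of theories of fields.
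\end{remark}

\begin{corollary}\label{cor:finite}
Let $L/K$ be a finite extension. If $L$ satisfies \aff, then so does $K$.
\end{corollary}

\begin{proof}
Let $K_1,K_2,w$ witness that $K$ has embedded residue. As $L$ is interpreted in $K$ by means of a basis, $L_i=K_i\otimes_KL$ is a field and an elementary extension of $L$. Let $w'$ be an extension of $w$ to $L_1$; it is trivial on $L$. The ring $K_1w\otimes_KL\subseteq L_2$ is a field of degree $[L:K]$ over $K_1w$, and it maps to $L_1w'$. By the fundamental inequality this map is an isomorphism. So $L$ has embedded residue, and we conclude by Proposition~\ref{prop:places}.
\end{proof}

\section{Smooth families}\label{sec:smooth}

\subsection{Smoothing without resolution}

\begin{proposition}\label{prop:smooth}
Let $K$ be an infinite field over which there is a smooth projective geometrically integral curve $C$ with $C(K)$ finite and nonempty. Let $X$ be a smooth projective geometrically integral $K$-variety and let $S\subseteq X(K)$ be projectively diophantine.
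\begin{enumerate}[$(a)$]
\item There are a smooth projective geometrically integral $K$-variety $Y$ and a morphism $Y\to X$ mapping $Y(K)$ onto $S$.
\item If $K$ has a nontrivial valuation whose residue field is not algebraically closed, then one can arrange in addition that all fibres over $X(K)$ are smooth and geometrically integral.
\end{enumerate}
\end{proposition}

\begin{proof}
$(a)$ Embed $X$ in $\PP^N$ and write $S$ as the projection of $W(K)$, where $W\subseteq X\times\PP^m$ is closed and $m\geq1$. For any large enough $\delta\geq1$, the subscheme $W$ is cut out in $X\times\PP^m$ by elements $f_1,\dots,f_r$ of the space $R$ of forms of bidegree $(\delta,\delta)$ on $\PP^N\times\PP^m$. Fix such data. Let
\[
B=C^M,\quad\text{where } M\geq r+\dim X+m .
\]
The set $B(K)$ is finite and nonempty; let $\mathcal I$ be its ideal sheaf. Take $\LL=\mathcal A^{\otimes j}$, with $\mathcal A$ very ample on $B$ and $j\geq 2$ so large that $\mathcal I\otimes\mathcal A^{\otimes(j-1)}$ is globally generated. Then $\Lambda=H^0(B,\mathcal I\otimes\LL)$ generates $\mathcal I\otimes\LL$, and it surjects onto the $1$-jets of $\LL$ at every geometric point outside $B(K)$. As $K$ is infinite, there is $s\in H^0(B,\LL)$ without zeros in $B(K)$.

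Put $V=\Lambda\otimes R$. For $G=(G_1,\dots,G_r)\in V^r$ let $Y_G\subseteq B\times X\times\PP^m$ be given by
\begin{equation}\label{eq:YG}
sf_i+G_i=0,\qquad i=1,\dots,r.
\end{equation}
The $G_i$ vanish above $B(K)$ and $s$ does not. Hence
\[
Y_G(K)=B(K)\times W(K),
\]
and this set projects onto $S$, whatever $G$ is.

We claim that $Y_G$ is smooth of codimension $r$ for general $G$. Let $D=M+\dim X+m$ and consider a geometric point $\xi=(b,p,z)$ of $B\times X\times\PP^m$.

If $b\notin B(K)$, then $V$ surjects onto the $1$-jets at $\xi$. So the $G$ for which the equations \eqref{eq:YG} hold at $\xi$ with differentials of rank less than $r$ form a set of codimension $r+(D-r+1)=D+1$. These points $\xi$ vary in a variety of dimension $D$.

If $b\in B(K)$, consider the $r\times M$ matrix of the partial derivatives of \eqref{eq:YG} at $\xi$ in the direction of $B$, computed in local trivializations. It is an affine function of $G$, and this function is surjective because $\Lambda$ generates $\mathcal I\otimes\LL$. So its rank is less than $r$ on a set of codimension $M-r+1>\dim X+m$. These points $\xi$ vary in a variety of dimension $\dim X+m$.

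This proves the claim, and since $K$ is infinite we can choose such a $G$ over $K$. The scheme $Y_G$ is the intersection of $r$ members of a very ample linear system on a geometrically integral projective variety of dimension $D>r$. Hence it is geometrically connected by the connectedness theorem \cite[Th\'eor\`eme 7.1]{Jouanolou}. Being smooth, it is geometrically integral.

$(b)$ Let $\OO$ be the valuation ring. Over its residue field there is a form in $N+1$ variables with only the trivial zero: homogenize a nonconstant polynomial without roots and substitute it repeatedly into itself. Lift this form to $\OO$. Taking a power of the lift and choosing $\delta$ accordingly, we get a form $\phi$ of degree $\delta$ such that $\phi(p)\in\OO^\times$ for every primitive vector $p\in\OO^{N+1}$.

Let $R'$ be the space of forms of degree $\delta$ on $\PP^m$, and let $E=(H^0(B,\LL)\otimes R')^r$. Call a tuple in $E$ \emph{good} if its zero scheme in $B\times\PP^m$ is smooth of codimension $r$. This is a Zariski open condition, and the zero scheme is then geometrically integral, as above. The argument of $(a)$, with $X$ a point and all $f_i=0$, gives a good tuple $G^0\in(\Lambda\otimes R')^r$. Zariski open sets are open in the valuation topology, so $E$ has a basis whose $\OO$-span $E_0$ has the property that all tuples in $G^0+E_0$ are good.

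After multiplying $f=(f_1,\dots,f_r)$ by a nonzero constant, we have $sf(p,\cdot)\in E_0$ for all $p\in\OO^{N+1}$. Likewise $V^r$ has a basis whose $\OO$-span $V_0$ satisfies $G^1(p,\cdot)\in E_0$ for all $G^1\in V_0$ and $p\in\OO^{N+1}$. The set $\phi G^0+V_0$ is Zariski dense in $V^r$, so in $(a)$ we may choose $G=\phi G^0+G^1$ with $G^1\in V_0$. The fibre of $Y_G$ over a point of $X(K)$ with primitive coordinate vector $p$ is then the zero scheme of
\[
G^0+\phi(p)^{-1}\bigl(sf(p,\cdot)+G^1(p,\cdot)\bigr)\in G^0+E_0,
\]
which is a good tuple.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}}\label{proof:1}
Condition $(a)$ is \aff. It is equivalent to $(b)$ by Lemma~\ref{lem:all}, and to $(c)$ by Proposition~\ref{prop:places}.

Let $K$ be infinite and perfect. If $K$ is not large, then some smooth integral curve over $K$ has a finite nonempty set of $K$-points. Its smooth projective model has the same property and is geometrically integral. So $(e)$ implies $(d)$ by $(b)$ and Proposition~\ref{prop:smooth}$(a)$.

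Conversely, $(d)$ implies $(a)$ and hence $(c)$. Applied to $\{0,1\}\subseteq\PP^1(K)$, it also gives a smooth integral variety $Y$ with a nonconstant morphism to $\PP^1$ that takes only two values on $Y(K)\neq\emptyset$. Thus $Y(K)$ is not dense, and $K$ is not large. \qed

\section{Finitely generated fields and function fields}\label{sec:fields}

\noindent
In Sections \ref{sec:form}--\ref{sec:arith} we prove \aff\ for the fields (I) and (II) of Theorem~\ref{thm:main}, and in Section~\ref{sec:real} for the fields (III).

We write $\langle\!\langle a_1,\dots,a_m\rangle\!\rangle$ for the Pfister form $\langle1,-a_1\rangle\otimes\dots\otimes\langle1,-a_m\rangle$. Over a field $F$ of characteristic not $2$, this form is isotropic if and only if the symbol $(a_1)\cup\dots\cup(a_m)$ vanishes in $H^m(F):=H^m(F,\ZZ/2)$. This is a consequence of the Milnor conjecture, see \cite[\S16]{EKM}. We also use that only finitely many square classes of $F$ become trivial in a given finitely generated extension, since the algebraic closure of $F$ in it is finite over $F$.

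\subsection{A Pfister form}\label{sec:form}

Let $k$ be a global field of characteristic not $2$, or a non-archimedean local field of odd residue characteristic. Let $K/k$ be finitely generated of transcendence degree $n$, where $n\geq1$ in the local case. This covers (I) and (II).

By Corollary~\ref{cor:finite} we may replace $K$ by a finite extension. The compositum of $K$ with an algebraic closure of $k$ is separably generated over that algebraic closure. So after a finite extension of $k$ and of $K$ we may assume that $\sqrt{-1}\in k$ and that
\[
K=k(x_1,\dots,x_n,y),\qquad \Phi(x_1,\dots,x_n,y)=0,
\]
where $\Phi\in k[X_1,\dots,X_n,Y]$ is irreducible, $\Phi(0)=0$ and $\frac{\partial\Phi}{\partial Y}(0)\neq0$.

In the local case let $\Sigma=\{\pp\}$ consist of the valuation of $k$. In the global case let $\Sigma=\{\pp,\pp'\}$ consist of two finite places of odd residue characteristic. Choose $e\in k$ which at each place in $\Sigma$ is a unit with nonsquare residue. There is $\pi\in k$ which is a uniformizer at each place in $\Sigma$, such that in the global case the quaternion algebra $(e,\pi)$ splits at all places outside $\Sigma$. Indeed, the quaternion algebra ramified exactly at $\Sigma$ is split by $k(\sqrt e)$, so it has the form $(e,\pi)$. Then $\pi$ has odd value at both places, and we adjust it by a square.

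Replace each $x_i$ by $x_i/\pi^{2N}$ and $y$ by $y/\pi^N$, for $N$ large, and rescale $\Phi$. This achieves
\[
\Phi\in Y+\pi\,\OO_\pp[X_1,\dots,X_n,Y].
\]
Let $v_0$ be the valuation on $k(x_1,\dots,x_n)$ with
\[
v_0\Bigl(\sum_\mu a_\mu x^\mu\Bigr)=\min_\mu\,(v_\pp(a_\mu),\mu)\in\ZZ\times\ZZ^n,
\]
ordered lexicographically, and let $H$ be the henselization. By Hensel's lemma $\Phi(x_1,\dots,x_n,Y)$ has a root in $H$, so we may regard $K$ as a subfield of $H$. Each of the elements
\[
x_i(x_i+1)(x_i+\pi^2)=x_i^2(1+x_i)(1+\pi^2/x_i)
\]
is a square in $H$. Adjoining their square roots, we assume from now on that they are squares in $K$, where still $K\subseteq H$. This has the following consequence:
\begin{equation}\label{eq:even}
\text{if $v$ is a valuation on an extension of $K$ that is trivial on $k$, then each $v(x_i)$ is divisible by $2$.}
\end{equation}
In fact, $x_i(x_i+1)(x_i+\pi^2)$ has value $v(x_i)$ if $v(x_i)>0$, and value $3v(x_i)$ if $v(x_i)<0$.

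We fix the form
\[
q=\langle\!\langle e,\pi,x_1,\dots,x_n\rangle\!\rangle=\langle a_1,\dots,a_m\rangle,\qquad m=2^{n+2},\quad a_1=1,\quad a_2=-e.
\]

\begin{definition}
Let $v$ be a valuation on an extension $F$ of $K$. We call $q$ \emph{$v$-anisotropic} if
\[
v(q(z))\leq v(a_jz_j^2)\quad\text{for all }z\in F^m\text{ and all }j.
\]
Let $\Delta$ be the set of valuations $v$ on $K$, of any rank, such that $q$ is $v$-anisotropic and the restriction of $v$ to $k$ is a place in $\Sigma$.
\end{definition}

\begin{remark}\label{rem:aniso}
The property of being $v$-anisotropic implies anisotropy, and it passes to restrictions and coarsenings of $v$. If $v$ is henselian of residue characteristic not $2$, it is equivalent to anisotropy. For if $v(q(z))>v(a_jz_j^2)$, then multiplying $z_j$ by a square root of $1-q(z)/(a_jz_j^2)$ gives a nontrivial zero of $q$.

We have $v_0|_K\in\Delta$. Indeed, the values of $\pi,x_1,\dots,x_n$ form a basis of the value group of $v_0$, and the residue of $e$ is not a square. In particular $q$ is anisotropic over $K$.
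\end{remark}

\begin{lemma}\label{lem:horizontal}
If $v$ is a nontrivial valuation on $K$ that is trivial on $k$, then $q$ is not $v$-anisotropic.
\end{lemma}

\begin{proof}
By \eqref{eq:even}, rescaling the variables turns $q$ into a Pfister form $\langle\!\langle e,\pi,u_1,\dots,u_n\rangle\!\rangle$ whose entries are units. The residue field $Kv$ has transcendence degree at most $n-1$ over $k$. Since $\sqrt{-1}\in k$ we have $\operatorname{cd}_2(k)\leq2$, and so $\operatorname{cd}_2(Kv)\leq n+1$ \cite[II.4]{Serre}. Hence $H^{n+2}(Kv)=0$ and the reduction of our form is isotropic. A lift of a nontrivial zero violates the inequality in the definition.
\end{proof}

\begin{lemma}\label{lem:bounded}
For every $x\in K^\times$ there is $N\in\mathbb N$ such that $v(x)<Nv(\pi)$ for all $v\in\Delta$.
\end{lemma}

\begin{proof}
Otherwise there are $v_N\in\Delta$ with $v_N(x)\geq Nv_N(\pi)$ for all $N$. Fix a nonprincipal ultrafilter on $\mathbb N$. The elements $a\in K$ with $v_N(a)\geq0$ for almost all $N$ form a valuation ring $\OO_v$, and $v(a)\leq v(b)$ if and only if $v_N(a)\leq v_N(b)$ for almost all $N$. As $\Sigma$ is finite, it follows that $v\in\Delta$. Also $v(x)\geq Nv(\pi)$ for every $N$.

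Let $v'$ be the coarsening of $v$ with valuation ring $\OO_v[1/\pi]$. This ring contains $k$ but not $1/x$. So $v'$ is nontrivial and trivial on $k$. Since $q$ is $v'$-anisotropic, this contradicts Lemma~\ref{lem:horizontal}.
\end{proof}

\subsection{The local--global principle}

We use the following three results.
\begin{enumerate}
\item[{\bf(J)}] (Jannsen \cite[Theorem 0.1]{Jannsen}.) Let $k'$ be a global field of characteristic not $2$, and let $F/k'$ be finitely generated of transcendence degree $n$, with $k'$ algebraically closed in $F$. Then $H^{n+2}(F)\to\prod_wH^{n+2}(Fk'_w)$ is injective, where $w$ runs over the places of $k'$.
\item[{\bf(G)}] (Gabber \cite[Expos\'e X, Theorem 2.4]{ILO}.) Let $k_1$ be a non-archimedean local field of odd residue characteristic and let $F_1/k_1$ be finitely generated. Then some extension of $F_1$ of odd degree is the function field of a regular integral scheme that is projective and flat over the ring of integers of $k_1$.
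\item[{\bf(KS)}] (Kerz and Saito \cite[Theorem 0.4]{KS}.) If $\mathcal X$ is such a scheme, of dimension $n+1$ and with function field $F_2$, then the residue map $H^{n+2}(F_2)\to\bigoplus_{\eta}H^{n+1}(\kappa(\eta))$ is injective, where $\eta$ runs over the points of codimension one.
\end{enumerate}
They are combined here in the same way as in \cite[\S4]{Dittmann} and \cite[\S7]{BDD}.

\begin{lemma}\label{lem:LGP}
Let $F/K$ be a finite extension over which $q$ is anisotropic. Then there is a valuation $v$ on $F$ such that $q$ is $v$-anisotropic and $v|_K\in\Delta$.
\end{lemma}

\begin{proof}
The symbol $\alpha=(e)\cup(\pi)\cup(x_1)\cup\dots\cup(x_n)$ is nonzero in $H^{n+2}(F)$. In the local case put $k_1=k$ and $F_1=F$. In the global case let $k'$ be the algebraic closure of $k$ in $F$. By (J) there is a place $w$ of $k'$ such that $\alpha$ is nonzero over $F_1=Fk_1$, where $k_1=k'_w$. Then $(e,\pi)$ does not split over $k_1$, so $w$ lies above $\Sigma$.

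Take $\mathcal X$ and $F_2$ as in (G) and (KS). As $[F_2:F_1]$ is odd, $\alpha$ is nonzero over $F_2$. So it has nonzero residue at the valuation $v$ of some point of codimension one. If $v$ were trivial on $k_1$, then by \eqref{eq:even} the class $\alpha$ would be a symbol of units, and its residue would vanish. Hence $v$ extends the valuation of $k_1$, and its restriction to $k$ is in $\Sigma$. Since $\alpha$ has nonzero residue, $q$ is anisotropic over the completion of $F_2$ at $v$. By Remark~\ref{rem:aniso}, the restriction of $v$ to $F$ is as required.
\end{proof}

\subsection{Global and local constant fields}\label{sec:arith}

Let
\[
U=\{z_1: z\in K^m,\ q(z)=-e\}\subseteq K .
\]
Since $q$ is anisotropic, $U$ is projectively diophantine by Lemma~\ref{lem:quadric}.

\begin{lemma}\label{lem:small}
If $u\in K$ satisfies $v(u)>0$ for all $v\in\Delta$, then $u\in U$.
\end{lemma}

\begin{proof}
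Let $h=e+u^2$. The residue of $h$ at $v_0$ is that of $e$, so $F=K(\sqrt h)$ is a quadratic extension of $K$. Suppose that $q$ is anisotropic over $F$, and take $v$ from Lemma~\ref{lem:LGP}. For $z=(\sqrt h,1,0,\dots,0)$ we have $q(z)=u^2$. Hence $2v(u)\leq v(-e)=0$, contrary to $v|_K\in\Delta$.

So $q$ becomes isotropic over $F$. Therefore it has a subform $c\langle1,-h\rangle$ with $c\in K^\times$ \cite[VII.3.1]{Lam}. A Pfister form that represents $c$ is isometric to its multiple by $c$ \cite[X.1.8]{Lam}, so $\langle1,-h\rangle$ is itself a subform of $q$. By Witt cancellation, $-h=\sum_{j\geq2}a_jz_j^2$ for some $z_j\in K$. Then $q(u,z_2,\dots,z_m)=u^2-h=-e$.
\end{proof}

\begin{lemma}\label{lem:g}
There is $b\in K$ with $v(b)\geq0$ for all $v\in\Delta$ such that $g=1+\pi b$ is not a square in $K$.
\end{lemma}

\begin{proof}
In the global case let $b$ range over the elements of $k$ that are integral at $\Sigma$. By weak approximation, $1+\pi b$ can be made a uniformizer at any given finite place outside $\Sigma$. So these elements represent infinitely many square classes of $k$, and one of them is not a square in $K$.

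In the local case let $b=1/((x_1+c)^2-e)$ with $c\in k$. For $v\in\Delta$, the vector $z=(x_1+c,1,0,\dots,0)$ shows that $v(b)\geq0$. The function $1+\pi b\in k(x_1)$ has simple poles at the zeros of $(x_1+c)^2-e$. As $c$ varies we thus obtain infinitely many square classes of $k(x_1)$, and we conclude as before.
\end{proof}

\begin{proposition}\label{prop:arith}
The fields {\rm(I)} and {\rm(II)} of Theorem~\ref{thm:main} satisfy \aff.
\end{proposition}

\begin{proof}
Keep the notation above. Let $D\subseteq\PP^1(K)$ be the image of the morphism $\PP^1\to\PP^1$, $t\mapsto t^2-g$, on $K$-points. It is projectively diophantine and omits $0$. We check that $T=D\times U$ satisfies the hypothesis of Lemma~\ref{lem:ratio}.

Let $\xi\in K$. By Lemma~\ref{lem:bounded}, applied to $1/\xi$ if $\xi\neq0$, there is $N$ with $v(\xi)>-Nv(\pi)$ for all $v\in\Delta$. Truncating the binomial series gives $P\in\ZZ[\frac12][X]$ with $P^2\equiv1+X$ modulo $X^N$. Put
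\[
d=P(\pi b)^2-g\in D\cap K^\times .
\]
All $v\in\Delta$ have odd residue characteristic, so $v(d)\geq Nv(\pi)$ and $v(d\xi)>0$. By Lemma~\ref{lem:small} we have $d\xi\in U$.
\end{proof}

\subsection{Real function fields}\label{sec:real}

Here the valuations in $\Delta$ are replaced by the orderings centred in a small ball, on which the given function is bounded.

\begin{proposition}\label{prop:real}
Every formally real finitely generated extension $K$ of $\RR$ of transcendence degree $n\geq1$ satisfies \aff. It also has a nontrivial valuation with residue field $\RR$.
\end{proposition}

\begin{proof}
Write $K=\RR(t_1,\dots,t_n,y)$ with $\Phi(t,y)=0$ and $\Phi$ irreducible. By the Artin--Lang theorem, $\Phi$ has a real zero with $\partial\Phi/\partial Y\neq0$. Let $I=[-1,1]\subseteq\RR$. By the implicit function theorem we may assume, after an affine change of the $t_i$, that $\Phi(a,Y)$ has a simple real root for every $a\in I^n$. Then $K$ embeds over $\RR(t)$ into $\RR(\!(t_1-a_1)\!)\cdots(\!(t_n-a_n)\!)$. This gives the valuation, and for each $a\in I^n$ an ordering of $K$ in which all $t_i-a_i$ are infinitesimal.

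Let $m=2^n$. By the theorems of Artin and Pfister \cite[VIII.1, XI.4]{Lam}, an element of $K$ that is nonnegative in all orderings is a sum of $m$ squares. So
\[
U=\{u\in K: u^2\leq1\text{ in every ordering}\}=\{z_1: z\in K^{m+1},\ z_1^2+\dots+z_{m+1}^2=1\}
\]
is projectively diophantine by Lemma~\ref{lem:quadric}.

\emph{Step 1: $I$ is projectively diophantine.}
There are uncountably many geometric isogeny classes of elliptic curves over $\RR$. Choose such a curve $E$ that is not a geometric isogeny factor of the Albanese variety of a smooth projective model of $K$. Then $E(K)=E(\RR)$. Take a Weierstrass equation for which $I$ is contained in the set of abscissae of real points. Then $I$ is the intersection of $U$ with the image of $E(K)$ in $\PP^1(K)$.

\emph{Step 2: $I\setminus\{0\}$ is projectively diophantine.}
As in Lemma~\ref{lem:g}, there is $c\in\RR$ such that $g=1+b$ is not a square in $K$, where $b=1/(1+(t_1+c)^2)$. Let $D$ be the image of $\PP^1(K)$ under $t\mapsto t^2-g$. The set
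\[
\{r\in I: ru\in D\text{ for some }u\in U\}
\]
is projectively diophantine by Remark~\ref{rem:closure}, and it omits $0$. Let $r\in I\setminus\{0\}$. By the Weierstrass approximation theorem there is $P\in\RR[X]$ with $|P(\beta)^2-1-\beta|\leq|r|$ for all $\beta\in[0,1]$. This inequality persists in real closed extensions of $\RR$, and $0\leq b\leq1$ in every ordering of $K$. So $(P(b)^2-g)/r\in U$, and $r$ belongs to the displayed set.

\emph{Step 3.}
For $r\in I\setminus\{0\}$ and $a\in I^n$ let
\[
\rho_{r,a}=r^2-\sum_{i}(t_i-a_i)^2,\qquad
\psi_{r,a}=(m+1)\times\langle1\rangle\perp m\times\langle\rho_{r,a}\rangle .
\]
The element $\rho_{r,a}$ is positive in the ordering attached to $a$ above, so $\psi_{r,a}$ is anisotropic. By Steps 1 and 2 and Lemma~\ref{lem:quadric}, the set
\[
T=\{(r,z_1): r\in I\setminus\{0\},\ a\in I^n,\ z\in K^{2m+1},\ \psi_{r,a}(z)=1\}
\]
is projectively diophantine.

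Let $\xi\in K$. Choose $a\in I^n$ at which the coefficients of the minimal polynomial of $\xi$ over $\RR(t)$ are regular. These coefficients are bounded on a ball around $a$, and hence so are the roots. So for small enough real $r>0$ we have $(r\xi)^2\leq1$ in every ordering of $K$ in which $\rho_{r,a}>0$. Therefore $1-(r\xi)^2$ lies in the preordering generated by $\rho_{r,a}$. That is, it equals $\sigma+\rho_{r,a}\sigma'$, where $\sigma$ and $\sigma'$ are sums of squares, hence sums of $m$ squares. Thus $(r,r\xi)\in T$, and Lemma~\ref{lem:ratio} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{proof:2}
By Propositions \ref{prop:arith} and \ref{prop:real} the field $K$ satisfies \aff. So $S$ is projectively diophantine by Lemma~\ref{lem:all}. For $(a)$ it remains to check the hypotheses of Proposition~\ref{prop:smooth}.

The field $K$ has a nontrivial valuation whose residue field is finite or equal to $\RR$. In cases (I) and (II) take the restriction of $v_0$, and in case (III) use Proposition~\ref{prop:real}.

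Next let $C$ be the smooth projective curve of genus $2$ with affine equation
\[
y^2=x(x-1)(x-\tau)(x-\tau^2)(x-\tau^3),
\]
which has a rational point. If $K$ is a number field, take $\tau=2$; then $C(K)$ is finite by Faltings' theorem \cite{Faltings}. Otherwise $K$ is a function field in one variable over some subfield $k_0$, and we take $\tau$ transcendental over $k_0$. The cross-ratio of the branch points $0,1,\infty,\tau$ is then transcendental over $k_0$, so $C$ is not isotrivial. Hence $C(K)$ is finite by the theorem of Manin, Grauert and Samuel \cite{Samuel}. This proves $(a)$.

For $(b)$ we may assume that $X$ is reduced, and we argue by induction on $\dim X$. Let $\tilde X\to X$ be a projective resolution of singularities that is an isomorphism over the smooth locus. Each component of $\tilde X$ with a $K$-point is geometrically integral; apply $(a)$ to it and to the preimage of $S$. Apply the induction hypothesis to the singular locus of $X$ and its intersection with $S$. The disjoint union of the resulting varieties is the required $Y$. \qed

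\subsection{Proof of Theorem~\ref{thm:H10}}\label{proof:3}
Let $K_0$ be an infinite finitely generated subfield of $K$ over which the following are defined: a morphism $Z\to\PP^1$ witnessing \aff, the curve $C$ above, and the finitely many points of $C(K)$. We reduce $(a)$ to $(b)$; the other direction is clear.

Given a $K_0$-variety $V$, cover it by affine open subvarieties $V_i\subseteq\Aff^{n_i}$. Let $\overline V_i\subseteq(\PP^1)^{n_i}$ be given by the multihomogenized equations of $V_i$. The projective $K_0$-variety
\[
W=\coprod_i\ \overline V_i\times_{(\PP^1)^{n_i}}Z^{n_i}
\]
has a $K$-point if and only if $V$ has one. Now carry out the construction of Proposition~\ref{prop:smooth}$(a)$ over $K_0$, with $X$ a point. The data $f_i$, $B$, $\Lambda$ and $s$ can be computed. Search through the tuples $G$ defined over $K_0$ until the Jacobian criterion shows that $Y_G$ is smooth of codimension $r$. This search ends because $K_0$ is infinite. The variety $Y_G$ is smooth, projective and geometrically integral, and it has a $K$-point if and only if $V$ does.

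If $K$ is not a number field, then $(a)$ is known to be undecidable for $K_0$ large enough. In positive characteristic this is proven in \cite{ES}. In characteristic zero it is proven in \cite{MB}, extending \cite{Denef} and \cite{KR}; see also \cite{Eisentraeger}. \qed

\begin{remark}
By Theorems \ref{thm:criterion} and \ref{thm:main}, none of the fields (I)--(III) has embedded residue. By the main theorem of \cite{AF17}, the ring $K[\![t]\!]$ is therefore existentially definable in $K(\!(t)\!)$ with parameters from $K$, for each of these fields $K$. For number fields this was known, cf.~\cite[Corollary 6.14]{ADF}.
\end{remark}

\begin{remark}
Some cases remain open. We do not treat characteristic $2$, function fields over $2$-adic fields, or non-real function fields over $\RR$ that do not contain $\sqrt{-1}$. In the first two cases the form of (KS) that we use is not available.

In positive characteristic, Theorem~\ref{thm:main} does not give a smooth variety mapping \emph{to} a singular $X$. It gives one mapping to an ambient projective space, with image $S$ on rational points, and this is all that is needed for Theorem~\ref{thm:H10}. Finally, our fibres have large dimension, whereas those of Poonen's family over $\PP^1$ are surfaces.
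\end{remark}

\end{document}
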